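\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\pu}{\pi_{\mathrm u}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\let\emptyset=\varnothing

\begin{document}

\title[The tight five-cycle with an extra edge]{The uniform Tur\'an density of the tight five-cycle with an extra edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Sch\"ulke proved that the $3$-graph $F_\star$, which extends the broken tetrahedron $K_4^{(3)-}$ by a vertex whose link is a matching, has uniform Tur\'an density $1/4$.
We show that the same holds for the tight five-cycle with one additional edge.
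This $3$-graph properly contains $F_\star$, and adding any further edge to it raises the density to at least $8/25$.
Together with known results, this gives the uniform Tur\'an density of all but two of the $3$-graphs with five vertices and at most six edges.
It also decides, for all but one of the $3$-graphs on five vertices, whether the density equals $1/4$.

We further consider the second `gluing' problem of Chen and Sch\"ulke and show that its threshold lies between $8/27$ and $2/(3\sqrt3)$.
In particular, it differs from the thresholds for both the broken tetrahedron and the tetrahedron.
\end{abstract}

\maketitle

\section{Introduction}

How many edges can a hypergraph have without containing a given hypergraph $F$?
For graphs, the theorems of Tur\'an~\cite{T} and of Erd\H os and Stone~\cite{ESt} answer this question asymptotically.
For $3$-uniform hypergraphs, or \emph{$3$-graphs}, it is open already for the tetrahedron $K_4^{(3)}$ and for the broken tetrahedron $K_4^{(3)-}$, which has four vertices and three edges.

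Erd\H os and S\'os~\cite{ES} proposed to study the question for host hypergraphs whose edges are spread evenly.
Say that a $3$-graph $H$ on $n$ vertices is \emph{uniformly $(d,\eta)$-dense} if each $U\subseteq V(H)$ spans at least $d\binom{|U|}{3}-\eta n^3$ edges.
The \emph{uniform Tur\'an density} $\pu(F)$ is the supremum of those $d$ for which arbitrarily large $F$-free uniformly $(d,\eta)$-dense $3$-graphs exist for every $\eta>0$.
Reiher's survey~\cite{R} gives an introduction to the subject.

The equality $\pu(K_4^{(3)-})=1/4$ is due to Glebov, Kr\'al', and Volec~\cite{GKV} and to Reiher, R\"odl, and Schacht~\cite{RRS}.
The latter authors also described the $3$-graphs of density zero~\cite{RRS0}.
Buci\'c, Cooper, Kr\'al', Mohr, and Munh\'a Correia~\cite{BCKMM} dealt with tight cycles, and in particular proved $\pu(C_5^{(3)})=4/27$.
Lamaison~\cite{L} showed that $\pu$ is always determined by so-called palettes.
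Building on this, Kielak, Kr\'al', Lamaison, Liu, Shu, and Wu~\cite{KKLLSW} and, independently, Buci\'c~\cite{B} recently gave computer-assisted proofs of $\pu(K_4^{(3)})=1/2$, matching a construction of R\"odl~\cite{Ro}.
So all $3$-graphs on four vertices are now understood.

On five vertices, Chen and Sch\"ulke~\cite{CS} proved $\pu(F_\star)=1/4$ for the $3$-graph $F_\star$ with edges $123$, $124$, $134$, $125$, $345$.
Li, Lin, Wang, and Zhou~\cite{LLWZ} extended their method to a large family of $3$-graphs.
The most general criterion of this kind that we know is due to Lin, Wang, Zhou, and Zhou~\cite{LWZZ}.
In the language of Section~\ref{sec:prelim}, it gives $\pu(F)\le 1/4$ whenever $F$ is colourable by the six-colour palette
\begin{equation}\label{eq:Q}
	Q=\{(x,y,p),\ (x,z,q),\ (y,z,r)\}\,.
\end{equation}

Our main result concerns the $3$-graph $C_5^+$ obtained by adding an edge to the tight five-cycle. It has vertex set $\mathbb Z/5\mathbb Z$ and
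\[
	E(C_5^+)=\{012,\ 123,\ 234,\ 340,\ 401,\ 013\}\,.
\]

\begin{theorem}\label{thm:main}
	The uniform Tur\'an density of $C_5^+$ is $1/4$.
\end{theorem}

Deleting the edge $340$ from $C_5^+$ leaves a copy of $F_\star$, so Theorem~\ref{thm:main} strengthens the result of Chen and Sch\"ulke.
It does not follow from the criterion above.
In a $Q$-colouring, the apex of each copy of $K_4^{(3)-}$ must precede the other three vertices of that copy, since otherwise one of its edges would get two colours from $\{p,q,r\}$.
But $C_5^+$ contains a copy on $\{0,1,2,3\}$ with apex $1$ and a copy on $\{0,1,3,4\}$ with apex $0$.

No edge can be added to $C_5^+$ in Theorem~\ref{thm:main}. This is part of the following description of $3$-graphs on five vertices.
Let $S_4$ be the star consisting of all six triples through one of five vertices, and let $F_\diamond$ be obtained from $F_\star$ by adding the edge $145$.

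\begin{theorem}\label{thm:five}
	Let $F$ be a $3$-graph on five vertices.
	\begin{enumerate}[label=\upshape(\alph*)]
		\item If $F$ has at most six edges and is neither $S_4$ nor $F_\diamond$, then
		\[
			\pu(F)=\begin{cases}
				1/2&\text{if }K_4^{(3)}\subseteq F,\\
				1/4&\text{if }K_4^{(3)-}\subseteq F\text{ and }K_4^{(3)}\not\subseteq F,\\
				4/27&\text{if }F=C_5^{(3)},\\
				0&\text{otherwise.}
			\end{cases}
		\]
		\item If $F$ has at least seven edges, or $F=S_4$, then $\pu(F)\ge 8/25$.
	\end{enumerate}
\end{theorem}

The values $0$, $4/27$, and $1/2$ in~(a) come from the papers cited above, and the stronger bound $\pu(S_4)\ge1/3$ appears in~\cite{RRS}.
Theorem~\ref{thm:five} falls short, by one case, of listing all five-vertex $3$-graphs of density $1/4$.
We expect that $\pu(F_\diamond)=1/4$, but we have not been able to prove this.

Chen and Sch\"ulke also introduced two problems about reduced hypergraphs that interpolate between $K_4^{(3)-}$ and $K_4^{(3)}$.
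A reduced image of a tetrahedron consists of four edges which agree on each of the six pairs of indices, and they ask what density is needed if fewer agreements are required.
They proved that any density above $1/4$ suffices when two pairs sharing an index are exempt (`one vertex glued').
They asked for the threshold $d_2$ when only one pair is exempt (`two vertices glued'); see Definition~\ref{dfn:glue}.
The results above give $1/4\le d_2\le 1/2$, and we show that both inequalities are strict.

\begin{theorem}\label{thm:glue}
	The threshold for two glued vertices satisfies
	\[
		\frac{8}{27}\le d_2\le\frac{2}{3\sqrt3}<0.385\,.
	\]
\end{theorem}

We believe that the lower bound is the truth, but the exact value remains open.

\subsection*{Our approach}
By Lamaison's theorem it suffices to study palettes.
The criterion~\eqref{eq:Q} is proved by finding a transitive triangle in one of two digraphs on the colours.
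To colour $C_5^+$ we need two triangles, at different vertices of one edge, that fit together.

We first reweight the colours so that they all have the same degree.
This standard symmetrisation is also used in~\cite{KKLLSW}.
We then take a heaviest set $S$ of colours that complete a fixed pair of colours to an admissible triple.
Starting from a largest neighbourhood is an idea familiar from the Tur\'an problem for independent neighbourhoods~\cite{MR,FPS}.
If $C_5^+$ is not colourable, then most pairs involving a colour of $S$ turn out to have codegree at most $1-\mu(S)$, where $\mu(S)$ is the weight of $S$.
On the other hand, a missing triangle forces two colours to have disjoint neighbourhoods, and then their degrees cannot both be large.
No computer assistance is used, except through the value of $\pu(K_4^{(3)})$ quoted in Theorem~\ref{thm:five}(a).

\section{Preliminaries}\label{sec:prelim}

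\begin{dfn}
	A \emph{palette} is a set $P\subseteq C^3$, where $C$ is a finite set of \emph{colours}. Its \emph{density} is $|P|/|C|^3$.
	Given a linearly ordered set and a colouring $\varphi$ of its pairs, call three vertices $u<v<w$ \emph{admissible} if $(\varphi(uv),\varphi(uw),\varphi(vw))\in P$.
	A $3$-graph $F$ is \emph{$P$-colourable} if its vertices can be ordered and its pairs coloured so that every edge is admissible.
\end{dfn}

\begin{theorem}[Lamaison~{\cite[Theorem 1.1]{L}}]\label{thm:palette}
	For every $3$-graph $F$, the number $\pu(F)$ is the supremum of the densities of the palettes $P$ for which $F$ is not $P$-colourable.
\end{theorem}

If $F$ has a homomorphism to $F'$, then colourings of $F'$ pull back to $F$, so $\pu(F)\le\pu(F')$.
Colourability is not affected by replacing a colour with several copies of itself, nor by passing to the \emph{reverse} palette $\{(c,b,a):(a,b,c)\in P\}$.

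Let $P\subseteq C^3$ be a palette. The three \emph{links} of a colour $x$ are
\begin{gather*}
	L_x=\{(b,c):(x,b,c)\in P\}\,,\qquad T_x=\{(a,c):(a,x,c)\in P\}\,,\\
	R_x=\{(a,b):(a,b,x)\in P\}\,.
\end{gather*}
A probability distribution $\mu$ on $C$ gives product measures on $C^2$ and $C^3$, which we also denote by $\mu$ and call \emph{weight}. We set
\[
	\deg(x)=\mu(L_x)+\mu(T_x)+\mu(R_x)\,.
\]

\begin{lemma}\label{lem:regular}
	Suppose that $P$ has density $d>0$. After deleting some colours and the triples containing them, there is a distribution $\mu$ with full support such that $\mu(P)\ge d$ and $\deg(x)=3\mu(P)$ for every colour $x$.
\end{lemma}

\begin{proof}
	Choose $\mu$ to maximise $\mu(P)$ and delete the colours of weight zero.
	Since $\deg(x)$ is the partial derivative of $\mu(P)$ with respect to $\mu(x)$, it takes the same value at all remaining colours.
	This value is $\sum_x\mu(x)\deg(x)=3\mu(P)$.
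\end{proof}

We write $P(\cdot,b,c)=\{a:(a,b,c)\in P\}$, and define $P(a,\cdot,c)$ and $P(a,b,\cdot)$ likewise. Sets of these three forms are called \emph{codegree sets}.
We also use three digraphs on $C$, possibly with loops: each $(a,b,c)\in P$ contributes the arcs
\[
	a\to_1b\,,\qquad a\to_2c\,,\qquad b\to_3c\,.
\]
The out- and in-neighbourhood of $x$ with respect to $\to_i$ are $N_i^+(x)$ and $N_i^-(x)$, and $N_i(x)$ is their union.

For $G\subseteq C^2$, the \emph{row} indexed by $y$ is $\{z:(y,z)\in G\}$, and the \emph{column} indexed by $z$ is $\{y:(y,z)\in G\}$.
Every row and every column of a link is a codegree set. The indices of the non-empty ones can be read off from
\begin{equation}\label{eq:links}
	L_x\subseteq N_1^+(x)\times N_2^+(x)\,,\quad T_x\subseteq N_1^-(x)\times N_3^+(x)\,,\quad R_x\subseteq N_2^-(x)\times N_3^-(x)\,.
\end{equation}

The rest of this section is needed only for Theorem~\ref{thm:glue}.
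A \emph{reduced hypergraph} with index set $[M]$ consists of disjoint non-empty finite sets $\cP^{ij}$, one for each pair of indices, and of $3$-partite $3$-graphs $\cA^{ijk}$ on $\cP^{ij}$, $\cP^{ik}$, $\cP^{jk}$, one for each triple of indices.
It is \emph{$d$-dense} if each $\cA^{ijk}$ has at least $d|\cP^{ij}||\cP^{ik}||\cP^{jk}|$ edges.

\begin{dfn}\label{dfn:glue}
	A \emph{loose tetrahedron} consists of a set $I$ of four indices, a pair $e\subseteq I$, and one edge from each of the four $3$-graphs $\cA^{ijk}$ with $ijk\subseteq I$, subject to the following condition.
	For every pair $ij\subseteq I$ other than $e$, the two chosen edges that meet $\cP^{ij}$ do so in the same vertex.
	We let $d_2$ be the infimum of those $d$ for which every $d$-dense reduced hypergraph with sufficiently many indices contains a loose tetrahedron.
\end{dfn}

The next statement is established in the proof of~\cite[Theorem 1.1]{L}, by combining the main lemma of that paper with Ramsey's theorem.

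\begin{theorem}[Lamaison]\label{thm:extract}
	For all $\varepsilon>0$ and $n$ there is an $M$ with the following property.
	For every $d$-dense reduced hypergraph with index set $[M]$ there are a palette $P\subseteq C^3$ of density at least $d-\varepsilon$, a set $I$ of $n$ indices, and maps $\psi_{ij}\colon C\to\cP^{ij}$ such that $\psi_{ij}(a)\psi_{ik}(b)\psi_{jk}(c)$ is an edge of $\cA^{ijk}$ whenever $i<j<k$ are in $I$ and $(a,b,c)\in P$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The lower bound holds because $K_4^{(3)-}\subseteq C_5^+$.
Suppose that $\pu(C_5^+)>1/4$.
By Theorem~\ref{thm:palette} and Lemma~\ref{lem:regular}, there are a palette $P\subseteq C^3$ and a distribution $\mu$ with full support such that $C_5^+$ is not $P$-colourable and
\begin{equation}\label{eq:deg}
	\deg(x)>3/4\qquad\text{for every }x\in C\,.
\end{equation}
We will derive a contradiction.

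Regard a triple $(a,b,c)\in P$ as a colouring of the pairs $12$, $13$, $23$ of three vertices $1<2<3$.
We say that its \emph{corner} $i$ is \emph{closed} if we can insert a fourth vertex $z$ into the order and colour the new pairs so that both triples containing $i$ and $z$ are admissible. Otherwise the corner is \emph{open}.
For each position of $z$, the possible colours of the pair $iz$ form the following sets.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
	&i=1&i=2&i=3\\\hline
	z<1&N_2^-(a)\cap N_2^-(b)&N_3^-(a)\cap N_2^-(c)&N_3^-(b)\cap N_3^-(c)\\
	1<z<2&N_1^-(a)\cap N_1^-(b)&N_3^+(a)\cap N_2^-(c)&N_3^+(b)\cap N_3^-(c)\\
	2<z<3&N_1^+(a)\cap N_1^-(b)&N_2^+(a)\cap N_1^-(c)&N_3^+(b)\cap N_3^+(c)\\
	3<z&N_1^+(a)\cap N_1^+(b)&N_2^+(a)\cap N_1^+(c)&N_2^+(b)\cap N_2^+(c)
\end{array}
\]
In view of~\eqref{eq:links}, we obtain three facts.
\begin{enumerate}[label=(O\arabic*)]
	\item\label{O1} If corner $1$ is open, then no colour indexes a non-empty row of both $L_a$ and $L_b$. The same holds for $T_a$ and $T_b$, and for $R_a$ and $R_b$.
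	\item\label{O2} If corner $2$ is open, then $N_3(a)\cap N_2^-(c)=\emptyset$ and $N_2^+(a)\cap N_1(c)=\emptyset$.
	\item\label{O3} If corner $3$ is open, then no colour indexes a non-empty column of both $L_b$ and $L_c$. The same holds for $T_b$ and $T_c$, and for $R_b$ and $R_c$.
\end{enumerate}

The assumption on $C_5^+$ enters only through the next lemma.

\begin{lemma}\label{lem:twin}
	Consider a triple in $P$ and two of its vertices $i<j$. Let $w$ be the colour of $ij$, and let $K$ be the codegree set of all colours that can replace $w$ in this triple.
	\begin{enumerate}[label=\upshape(\roman*)]
		\item If $K$ meets $N_1(w)$, then corner $i$ is closed and corner $j$ is open.
		\item If $K$ meets $N_3(w)$, then corner $j$ is closed and corner $i$ is open.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Part~(ii) is part~(i) for the reverse palette, so we prove~(i).
	Let $k$ be the third vertex and let $w'\in K\cap N_1(w)$.
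	Insert a new vertex $j'$ immediately after $j$ if $w\to_1w'$, and immediately before $j$ otherwise.
	Give $ij'$ the colour $w'$ and give $kj'$ the colour of $kj$. Then $ikj'$ is admissible, and we can colour $jj'$ so that $ijj'$ is admissible too.
	Thus corner $i$ is closed.

	Suppose that corner $j$ is closed as well.
	Insert a vertex $z$ witnessing this, not between $j$ and $j'$, so that $ijz$ and $jzk$ are admissible.
	Give $zj'$ the colour of $zj$. Then $zkj'$ is admissible.
	The five triples $ijz$, $jzk$, $zkj'$, $kj'i$, $j'ij$ form a tight cycle, and with $ijk$ they form a $P$-coloured copy of $C_5^+$. This is a contradiction.
\end{proof}

Now fix a codegree set $S$ of maximum weight, and put
\[
	B=C\setminus S\,,\qquad s=\mu(S)\,,\qquad t=\mu(B)=1-s\,.
\]
Every row and every column of every link has weight at most $s$. We will repeatedly use $st\le1/4$. Let
\[
	S_L=\{v\in S:N_1(v)\cap S\ne\emptyset\}\qquad\text{and}\qquad S_R=\{v\in S:N_3(v)\cap S\ne\emptyset\}\,.
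\]

\begin{lemma}\label{lem:partition}
	The sets $S_L$ and $S_R$ partition $S$, and $P\cap S^3=\emptyset$.
\end{lemma}

\begin{proof}
	Each $v\in S$ lies in a triple in which $S$ is the set of colours that can replace $v$.
	The two conclusions of Lemma~\ref{lem:twin} are incompatible, so $S_L\cap S_R=\emptyset$.
	If some $v\in S$ were in neither set, then $N_1(v),N_3(v)\subseteq B$.
	By~\eqref{eq:links}, each link of $v$ would have weight at most $st$, contrary to~\eqref{eq:deg}.
	Finally, if $(a,b,c)\in P\cap S^3$, then $b\in S_L\cap S_R$.
\end{proof}

Passing to the reverse palette interchanges $S_L$ and $S_R$, so we may assume that
\begin{equation}\label{eq:rho}
	\varrho:=\mu(S_R)\le s/2\,.
\end{equation}
In particular, $S_L\neq\emptyset$. Lemma~\ref{lem:partition} and~\eqref{eq:links} give
\begin{equation}\label{eq:SL}
\begin{aligned}
	&N_3(v)\subseteq B\quad\text{and}\quad\mu(T_v),\,\mu(R_v)\le st&&\text{for }v\in S_L\,,\\
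	&N_1(v)\subseteq B\quad\text{and}\quad\mu(T_v),\,\mu(L_v)\le st&&\text{for }v\in S_R\,.
\end{aligned}
\end{equation}

For $X\subseteq C$ define
\[
	\omega(X)=t\,\mu(X\cap S)+s\,\mu(X\cap B)\,.
\]
This set function is additive and $\omega(C)=2st$.
Say that a link has \emph{light rows} if all its rows indexed by colours of $S$ have weight at most $t$, and define \emph{light columns} in the same way.
If a link has light rows and all its non-empty rows are indexed by colours of $X$, then its weight is at most $\omega(X)$. The same is true for columns.
Since $P\cap S^3=\emptyset$, all links of colours in $S$ have light rows and light columns.

\begin{lemma}\label{lem:closed}
	If two colours of a triple in $P$ belong to $S$, then the corner at which they meet is closed.
\end{lemma}

\begin{proof}
	Let $v,w\in S$ be the two colours and suppose that the corner is open.
	If it is corner $1$ or $3$, then by~\ref{O1} or~\ref{O3} each of the sums
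	\[
		\mu(L_v)+\mu(L_w)\,,\qquad\mu(T_v)+\mu(T_w)\,,\qquad\mu(R_v)+\mu(R_w)
	\]
	is at most $\omega(C)=2st$.
	The same bounds hold for corner $2$ of a triple $(v,b,w)$.
	Indeed, by~\ref{O2} the first sum is at most $\omega(N_2^+(v))+\omega(N_1^+(w))\le2st$ and the third is at most $\omega(N_3^-(v))+\omega(N_2^-(w))\le2st$, while the second is bounded by~\eqref{eq:SL}.
	In all cases $\deg(v)+\deg(w)\le6st\le3/2$, contrary to~\eqref{eq:deg}.
\end{proof}

Our next aim is to show that links of colours outside $S$ also tend to have light rows and columns.
Call a codegree set $K$ \emph{tame} if either $K\subseteq B$, or $K\cap S\subseteq S_R$ and $K\cap N_1(u)=\emptyset$ for some $u\in S_R$.

\begin{lemma}\label{lem:aretame}
	Let $w\in S$ and $x\in C$. Then $P(x,w,\cdot)$ and $P(x,\cdot,w)$ are tame. The set $P(\cdot,x,w)$ is either tame or disjoint from $N_1(v)$ for some $v\in S_L$.
\end{lemma}

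\begin{proof}
	Let $K$ be one of these three sets. We may assume that $K$ meets $S$.
	For $u\in K\cap S$, consider the triple formed by $u$, $w$, and $x$.
	The colours $u$ and $w$ meet at corner $3$ in the first two cases and at corner $2$ in the third.
	In each case this corner is the larger vertex of the pair coloured $u$, and it is closed by Lemma~\ref{lem:closed}.
	Hence Lemma~\ref{lem:twin}(i) gives $K\cap N_1(u)=\emptyset$.

	In the first two cases we also have $w\in N_3(u)$, so $K\cap S\subseteq S_R$ and $K$ is tame.
	In the third case, either $K\cap S\subseteq S_R$ or we can choose $u\in S_L$.
\end{proof}

\begin{lemma}\label{lem:tame}
	Every tame set has weight at most $t$.
\end{lemma}

\begin{proof}
	This is clear if $S_R=\emptyset$. Otherwise, choose $w\in S_R$ for which $\nu=\mu(N_1(w))$ is smallest.
	As $N_1(u)\subseteq B$ for all $u\in S_R$, every tame set has weight at most $\max\{t,\ \varrho+t-\nu\}$.
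	So it is enough to prove $\nu\ge\varrho$.

	Suppose that $\nu<\varrho$.
	The rows of $T_w$ are the tame sets $P(x,w,\cdot)$, whence $\mu(T_w)\le\nu(\varrho+t-\nu)$.
	Moreover, $\mu(L_w)\le s\nu$.
	Since $N_3(w)\subseteq S_R\cup B$, we have $\mu(R_w)\le\omega(S_R\cup B)=t\varrho+st$.
	Now $\nu(1+\varrho-\nu)=\varrho-(1-\nu)(\varrho-\nu)\le\varrho$, and so~\eqref{eq:rho} yields
	\[
		\deg(w)\le\nu(1+\varrho-\nu)+t\varrho+st\le(1+t)\varrho+st\le\frac{s(4-3s)}2\le\frac23\,.
	\]
	This contradicts~\eqref{eq:deg}.
\end{proof}

The following estimate will be used twice.

\begin{lemma}\label{lem:large}
	If $v\in S_L$ and $\mu(T_v)+\mu(R_v)\le t$, then $\mu(N_1(v))>s$ and $\mu(N_2^+(v))>s$.
\end{lemma}

\begin{proof}
	Let $X$ be one of the two sets and suppose that $\mu(X)\le s$.
	By~\eqref{eq:links}, the set $X$ contains the indices of all non-empty rows of $L_v$, or of all its non-empty columns.
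	If $s\le t$, then $\mu(L_v)\le s\mu(X)\le st$, and~\eqref{eq:SL} gives $\deg(v)\le3st$.
	If $s>t$, then
	\[
		\mu(L_v)\le\omega(X)=t\mu(X)+(s-t)\mu(X\cap B)\le st+(s-t)t\,,
	\]
	and again $\deg(v)\le t+2st-t^2=3st$. Either way,~\eqref{eq:deg} fails.
\end{proof}

\begin{lemma}\label{lem:light}
	We have $\mu(N_1(v))>s$ for every $v\in S_L$. Furthermore, for all $w\in S$ and $x\in C$, each of the sets $P(x,w,\cdot)$, $P(x,\cdot,w)$, and $P(\cdot,x,w)$ has weight at most $t$.
\end{lemma}

\begin{proof}
	Choose $v\in S_L$ for which $m=\mu(N_1(v))$ is smallest. By Lemmas~\ref{lem:aretame} and~\ref{lem:tame}, the sets $P(x,w,\cdot)$ and $P(x,\cdot,w)$ have weight at most $t$, and
	\[
		\mu(P(\cdot,x,w))\le\max\{t,\ 1-m\}\qquad\text{for all }w\in S\text{ and }x\in C\,.
	\]
	Both assertions therefore follow once we know that $m>s$.

	Suppose that $m\le s$. Then every column $P(\cdot,x,v)$ of $R_v$ has weight at most $1-m$.
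	As $N_3(v)\subseteq B$, we get $\mu(R_v)\le t(1-m)$.
	Also $T_v\subseteq N_1(v)\times B$, so $\mu(T_v)\le tm$.
	Thus $\mu(T_v)+\mu(R_v)\le t$, and Lemma~\ref{lem:large} gives $m>s$, a contradiction.
\end{proof}

In particular, for every colour $x$, the link $L_x$ has light rows and light columns, and $T_x$ has light columns.

\begin{lemma}\label{lem:open}
	There is a triple $(v,b,x)\in P$ with $v\in S_L$ whose corner $2$ is open.
\end{lemma}

\begin{proof}
	Take any $v\in S_L$ and a triple in which $S$ is the set of colours that can replace $v$.
	By Lemma~\ref{lem:twin}(i), the corner at the larger vertex of the pair coloured $v$ is open.
	If this is corner $2$, we are done.
	Otherwise it is corner $3$, where $v$ meets some colour $x$.

	The links $L_v$, $T_v$, $R_v$, $L_x$, and $T_x$ have light columns.
	If $R_x$ had light columns too, then~\ref{O3} would give $\deg(v)+\deg(x)\le3\omega(C)\le3/2$.
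	Hence there is some $b\in S$ for which $K=P(\cdot,b,x)$ has weight greater than $t$.
	So $K$ contains a colour $v'\in S$, and $v'\in S_L$ because $v'\to_1b$.
	By Lemma~\ref{lem:light} we have $\mu(K)+\mu(N_1(v'))>t+s=1$, so $K$ meets $N_1(v')$.
	Now Lemma~\ref{lem:twin}(i) shows that corner $2$ of $(v',b,x)$ is open.
\end{proof}

We can now finish the proof. Let $(v,b,x)$ be as in Lemma~\ref{lem:open} and set $\delta=\mu(N_3(v))\le t$.
The columns of $T_v$ have weight at most $s$, and by Lemma~\ref{lem:light} the columns of $R_v$ have weight at most $t$. Consequently,
\[
	\mu(T_v)+\mu(R_v)\le s\delta+t\delta=\delta\le t\,,
\]
and Lemma~\ref{lem:large} implies $\mu(N_2^+(v))>s$.
By~\ref{O2} we have $\mu(N_2^-(x))\le1-\delta$ and $\mu(N_1(x))\le t$, so
\[
	\mu(R_x)\le s(1-\delta)\qquad\text{and}\qquad\mu(T_x)\le st\,.
\]
Since $L_v$ has light columns and $L_x$ has light rows, \ref{O2} also gives
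\[
	\mu(L_v)+\mu(L_x)\le\omega(N_2^+(v))+\omega(N_1^+(x))\le2st\,.
\]
Adding these bounds, we arrive at
\[
	\deg(v)+\deg(x)\le\delta+s(1-\delta)+3st\le s+t^2+3st=1+2st\le\frac32\,.
\]
This contradicts~\eqref{eq:deg} and proves Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:five}}\label{sec:five}

We begin with a construction. Let $F_7$ be the $3$-graph with the seven edges
\[
	124,\quad134,\quad234,\quad125,\quad135,\quad235,\quad145\,.
\]

\begin{lemma}\label{lem:F7}
	Both $\pu(F_7)$ and $\pu(S_4)$ are at least $8/25$.
\end{lemma}

\begin{proof}
	We use three colours, recording whether a pair is directed forwards, directed backwards, or \emph{undirected}. Their weights are $2/5$, $2/5$, and $1/5$.
	A triple is admissible if it is a directed triangle, or a directed path of length two whose ends form an undirected pair.
	The total weight of these triples is
	\[
		2\Big(\frac25\Big)^3+6\Big(\frac25\Big)^2\cdot\frac15=\frac8{25}\,,
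	\]
	so duplicating the first two colours produces a palette of density $8/25$.
	By Theorem~\ref{thm:palette}, it suffices to show that neither $3$-graph is colourable.

	Seen from a vertex $u$, a pair containing $u$ is incoming, outgoing, or undirected.
	In an admissible triple, the two pairs at $u$ are of different kinds.
	This rules out $S_4$, whose centre would need four kinds.
	It also shows that if the link of $u$ contains a triangle, then one of the three pairs joining $u$ to this triangle is undirected.

	Suppose that $F_7$ is coloured. No edge contains two undirected pairs.
	The links of $4$ and $5$ contain the triangle $123$, and the link of $1$ contains the triangles $245$ and $345$.
	If both $14$ and $15$ were directed, then $12$ and $13$ would be undirected. Then $24$ and $34$ would be directed, which is impossible in view of the link of $4$.
	By symmetry we may thus assume that $14$ is undirected.
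	Then $15$ is directed, so by the link of $5$ and by symmetry we may assume that $25$ is undirected.
	Every other pair shares an edge with $14$ or with $25$, and is therefore directed.

	Reversing all arcs if necessary, let $1\to3$.
	The edge $135$ forces $5\to1$.
	The edges $134$, $234$, and $124$ force $3\to4$, $4\to2$, and $2\to1$, in turn.
	Now both pairs of $125$ at the vertex $1$ are incoming, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
	Define a graph $G$ on $V(F)$ by joining two vertices if the other three do \emph{not} form an edge of $F$.
	Then $e(G)=10-e(F)$, and the four vertices other than $u$ span $4-d_G(u)$ edges of $F$.
	The $3$-graphs $C_5^+$, $S_4$, and $F_\diamond$ correspond to the three trees on five vertices: the path, the star, and the remaining tree, respectively.

	For part~(b), we may assume that $F\ne S_4$ and that $F$ contains no tetrahedron.
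	Then $G$ has at most three edges and no isolated vertex, so it is the disjoint union of an edge and a path of length two.
	This means that $F\cong F_7$, and Lemma~\ref{lem:F7} applies.

	For part~(a), we have $e(G)\ge4$, and we distinguish cases by the minimum degree of $G$.

	\emph{Minimum degree $0$.} Here $F$ consists of a tetrahedron on $\{1,2,3,4\}$ and at most two edges through $5$.
	Either $F$ has a homomorphism to $K_4^{(3)}$, or we may take these edges to be $125$ and $345$.
	In the latter case, any colouring of the tetrahedron with the order $1<2<3<4$ extends to $F$.
	Indeed, place $5$ between $2$ and $3$, colour $125$ like $123$, and colour $345$ like $234$.
	In both cases $\pu(F)=\pu(K_4^{(3)})=1/2$ by~\cite{KKLLSW,B}.

	\emph{Minimum degree $1$.} Here $F$ contains $K_4^{(3)-}$ but not $K_4^{(3)}$, and we need $\pu(F)\le1/4$.
	If $G$ has a spanning path, then $F\subseteq C_5^+$ and Theorem~\ref{thm:main} applies.
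	If $G$ is disconnected, then it is the disjoint union of a triangle and an edge. In this case $F$ arises from $K_4^{(3)-}$ by duplicating the apex, so it has a homomorphism to $K_4^{(3)-}$.

	Now let $G$ be connected without a spanning path. As $F\ne S_4$, it is not a star, so it contains a path $abcd$.
	We may assume that the fifth vertex $e$ is adjacent to $b$.
	Each of $ac$, $ad$, $ea$, $ec$, and $ed$ would create a spanning path.
	Since $F\neq F_\diamond$, it follows that $bd$ is an edge and that $G$ is a star with one additional edge.
	Then $F$ is $S_4$ with one edge removed, which again has a homomorphism to $K_4^{(3)-}$.

	\emph{Minimum degree at least $2$.} Here $F$ is $K_4^{(3)-}$-free, and the complement of $G$ is a disjoint union of paths and cycles.
	Thus either $F=C_5^{(3)}$, in which case $\pu(F)=4/27$ by~\cite{BCKMM}, or $F$ is contained in one of
	\[
		\{123,234,345,451\}\,,\qquad\{124,125,134,135\}\,,\qquad\{123,124,125,345\}\,.
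	\]
	Order the first of these by $4<1<3<2<5$ and the other two naturally.
	Then each pair occupies the same position in all edges containing it.
	So all three are colourable by every non-empty palette, and $\pu(F)=0$, as in~\cite{RRS0}.
\end{proof}

\section{Proof of Theorem~\ref{thm:glue}}\label{sec:glue}

For the lower bound, let each class $\cP^{ij}$ consist of two red vertices and one blue vertex.
For $i<j<k$, let $\cA^{ijk}$ consist of the triples whose vertex in $\cP^{ij}$ is red and whose other two vertices have different colours.
This reduced hypergraph is $8/27$-dense.

Suppose that it contains a loose tetrahedron on indices $i<j<k<\ell$, with exempt pair $e$.
If $\ell\notin e$, then the vertices chosen in $\cP^{i\ell}$, $\cP^{j\ell}$, and $\cP^{k\ell}$ are well defined and have pairwise different colours, which is impossible.
If $\ell\in e$, then the vertices chosen in $\cP^{ij}$, $\cP^{ik}$, and $\cP^{jk}$ are well defined. The three edges involving $\ell$ force them all to be red, so they do not form an edge.
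Hence $d_2\ge8/27$.

For the upper bound, by Theorem~\ref{thm:extract} it suffices to bound the density of a non-empty palette $P$ that does not give rise to a loose tetrahedron on four indices $1<2<3<4$.
Taking $e=23$ and $e=24$, respectively, we see that $P$ has the following two properties.
\begin{enumerate}[label=(G\arabic*)]
	\item\label{G1} There are no $(a,b,c),(a',b,c')\in P$ with $a\to_1a'$ and $c\to_3c'$.
	\item\label{G2} There are no $(a,b,c),(b,b',c')\in P$ with $a\to_1b'$ and $c\to_2c'$.
\end{enumerate}
The reverse palette does not give rise to a loose tetrahedron either, so it has these properties as well.
Apply Lemma~\ref{lem:regular} and set $\lambda=\mu(P)$.
Let $s$ be the largest weight of a set of the form $P(\cdot,b,c)$ or $P(a,b,\cdot)$.
By reversal we may assume that it is attained by $S=P(\cdot,b',c')$.
We prove two bounds on $\lambda$ in terms of $s$.

\begin{lemma}\label{lem:small}
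	We have $\lambda\le2s/3$.
\end{lemma}

\begin{proof}
	Fix a colour $z$. By~\ref{G1}, for all $x,y\in C$ at least one of the following holds:
	\[
		\text{(i)}\ \ P(\cdot,z,y)\cap N_1^+(x)=\emptyset\,,\qquad\qquad\text{(ii)}\ \ P(x,z,\cdot)\cap N_3^-(y)=\emptyset\,.
	\]
	Put $\gamma(x)=\mu(P(x,z,\cdot))$ and $\alpha(y)=\mu(P(\cdot,z,y))$.
	For fixed $x$, the columns of $T_z$ indexed by colours $y$ satisfying~(i) avoid all rows indexed by $N_1^+(x)$.
	The rows of $T_z$ and of $L_x$ have weight at most $s$, so
	\[
		\sum_{y\colon\text{(i)}}\mu(y)\alpha(y)\le s\big(1-\mu(N_1^+(x))\big)\le s-\mu(L_x)\,.
	\]
	Symmetrically, for fixed $y$ we have $\sum_{x\colon\text{(ii)}}\mu(x)\gamma(x)\le s-\mu(R_y)$. Therefore,
	\begin{align*}
		\mu(T_z)^2&=\sum_{x,y}\mu(x)\gamma(x)\mu(y)\alpha(y)\\
		&\le\sum_x\mu(x)\gamma(x)\big(s-\mu(L_x)\big)+\sum_y\mu(y)\alpha(y)\big(s-\mu(R_y)\big)\,.
	\end{align*}
	When $z$ is chosen according to $\mu$, the averages of $\gamma(x)$ and $\alpha(y)$ are $\mu(L_x)$ and $\mu(R_y)$. Averaging thus gives
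	\[
		\sum_x\mu(x)\big(\mu(L_x)^2+\mu(T_x)^2+\mu(R_x)^2\big)\le2s\lambda\,.
	\]
	By the Cauchy--Schwarz inequality, the left-hand side is at least $3\lambda^2$.
\end{proof}

\begin{lemma}\label{lem:big}
	We have $(3s-1)\lambda\le2s^2(1-s)$.
\end{lemma}

\begin{proof}
	Let $\lambda_i$ be the weight of the triples in $P$ with exactly $i$ entries in $S$.
	If $(a,b,c)\in P\cap S^3$, then $(b,b',c')\in P$, $a\to_1b'$, and $c\to_2c'$, contrary to~\ref{G2}.
	Hence $\lambda_3=0$, and
	\[
		3s\lambda=\sum_{x\in S}\mu(x)\deg(x)=2\lambda_2+\lambda_1\le\lambda+\lambda_2\,.
	\]
	For $a,b,c\in S$ and $x\notin S$, property~\ref{G1} shows that at most two of $(a,b,x)$, $(x,b,c)$, and $(a,x,c)$ belong to $P$.
	Averaging over $a$, $b$, $c$, and $x$ yields $\lambda_2\le2s^2(1-s)$.
\end{proof}

If $s\le1/\sqrt3$, then Lemma~\ref{lem:small} gives $\lambda\le2/(3\sqrt3)$.
Otherwise, Lemma~\ref{lem:big} gives $\lambda\le h(s)$, where $h(s)=2s^2(1-s)/(3s-1)$.
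Since
\[
	h'(s)=-\frac{4s(3s^2-3s+1)}{(3s-1)^2}<0\qquad\text{for }s>\frac13\,,
\]
we obtain $\lambda\le h(1/\sqrt3)=2/(3\sqrt3)$. This completes the proof of Theorem~\ref{thm:glue}.\qed

\begin{thebibliography}{99}

\bibitem{B} M.~Buci\'c, \emph{The uniform Tur\'an density of the tetrahedron}, arXiv:2609.11802.

\bibitem{BCKMM} M.~Buci\'c, J.~W.~Cooper, D.~Kr\'al', S.~Mohr, and D.~Munh\'a Correia, \emph{Uniform Tur\'an density of cycles}, Trans. Amer. Math. Soc. \textbf{376} (2023), 4765--4809.

\bibitem{CS} A.~Y.~Chen and B.~Sch\"ulke, \emph{Beyond the broken tetrahedron}, arXiv:2211.12747.

\bibitem{ES} P.~Erd\H os and V.~T.~S\'os, \emph{On Ramsey--Tur\'an type theorems for hypergraphs}, Combinatorica \textbf{2} (1982), 289--295.

\bibitem{ESt} P.~Erd\H os and A.~H.~Stone, \emph{On the structure of linear graphs}, Bull. Amer. Math. Soc. \textbf{52} (1946), 1087--1091.

\bibitem{FPS} Z.~F\"uredi, O.~Pikhurko, and M.~Simonovits, \emph{The Tur\'an density of the hypergraph $\{abc,ade,bde,cde\}$}, Electron. J. Combin. \textbf{10} (2003), R18.

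\bibitem{GKV} R.~Glebov, D.~Kr\'al', and J.~Volec, \emph{A problem of Erd\H os and S\'os on $3$-graphs}, Israel J. Math. \textbf{211} (2016), 349--366.

\bibitem{KKLLSW} B.~Kielak, D.~Kr\'al', A.~Lamaison, H.~Liu, X.~Shu, and Z.~Wu, \emph{Solution of uniform Tur\'an's Tetrahedron Problem}, arXiv:2609.08336.

\bibitem{L} A.~Lamaison, \emph{Palettes determine uniform Tur\'an density}, arXiv:2408.09643.

\bibitem{LLWZ} H.~Li, H.~Lin, G.~Wang, and W.~Zhou, \emph{Hypergraphs with a quarter uniform Tur\'an density}, arXiv:2305.11749.

\bibitem{LWZZ} H.~Lin, G.~Wang, W.~Zhou, and Y.~Zhou, \emph{Extremal problems in uniformly dense hypergraphs and digraphs}, arXiv:2603.10766.

\bibitem{MR} D.~Mubayi and V.~R\"odl, \emph{On the Tur\'an number of triple systems}, J. Combin. Theory Ser. A \textbf{100} (2002), 136--152.

\bibitem{R} Chr.~Reiher, \emph{Extremal problems in uniformly dense hypergraphs}, European J. Combin. \textbf{88} (2020), 103117.

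\bibitem{RRS} Chr.~Reiher, V.~R\"odl, and M.~Schacht, \emph{On a Tur\'an problem in weakly quasirandom $3$-uniform hypergraphs}, J. Eur. Math. Soc. \textbf{20} (2018), 1139--1159.

\bibitem{RRS0} Chr.~Reiher, V.~R\"odl, and M.~Schacht, \emph{Hypergraphs with vanishing Tur\'an density in uniformly dense hypergraphs}, J. London Math. Soc. \textbf{97} (2018), 77--97.

\bibitem{Ro} V.~R\"odl, \emph{On universality of graphs with uniformly distributed edges}, Discrete Math. \textbf{59} (1986), 125--134.

\bibitem{T} P.~Tur\'an, \emph{On an extremal problem in graph theory} (in Hungarian), Mat. Fiz. Lapok \textbf{48} (1941), 436--452.

\end{thebibliography}

\end{document}
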